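\documentclass[aps,amsmath,amssymb]{revtex4}

\begin{document}

\def\la{\langle}
\def\ra{\rangle}
\def\cE{{\cal E}}
\def\cK{{\cal K}}
\def\Var{{\rm Var}\,}

\title{Order of the Transition to the Giant Vortex State in a Harmonic Plus Quartic Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose condensate spinning rapidly in a harmonic plus quartic trap forms a thin annulus, which expels its vortices above a critical rotation rate. Variational calculations describe this as a level crossing at which a complete ring of vortices disappears at once. We analyze the Gross-Pitaevskii functional with no ansatz for the ground state and prove that this picture fails when the annulus is long. The energy has no kink as the coupling passes through its critical value. For almost every rotation rate, the number of vortices per unit length vanishes at least linearly at the phase boundary, and on the boundary their total number is at most of the order of the square root of the circumference. An intermediate phase therefore separates the annular array from the giant vortex. We also show that the limiting boundary obeys $\Omega_c>0.119\,(g^2\lambda)^{1/3}$, roughly 30\% above the variational estimates.
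\end{abstract}
\maketitle

\section{Introduction}

Fu and Zaremba~\cite{fu} calculated the rotation rate at which a Bose condensate in a harmonic plus quartic trap enters the giant vortex state. The quartic term keeps the gas confined when the angular velocity $\Omega$ exceeds the trap frequency, and the cloud then becomes an annulus that narrows as $\Omega$ grows~\cite{kasamatsu,fischer,fjs}. Its vortices are eventually reduced to a single ring, the annular array. Beyond a critical value $\Omega_c$ only the circulation around the central hole survives.

In Ref.~\cite{fu}, and in the parallel work of Kim and Fetter~\cite{kim}, $\Omega_c$ is the point at which the energy of a complete, regular array crosses that of the giant vortex. The resulting transition is strongly discontinuous: in the main example of Ref.~\cite{fu}, some fifty vortices vanish together. Continuous transitions have been found in other settings by expanding in a few lowest Landau level orbitals. These include weakly interacting gases with modest circulation~\cite{jackson,kavoulakis} and a straight rotating channel~\cite{sinha}. Such calculations do not control all competing states.

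Rigorous work on this trap has concentrated on the giant vortex side of the boundary. Correggi, Pinsker, Rougerie and Yngvason~\cite{cpry} proved that the bulk is free of vortices at sufficiently fast rotation, and Correggi and Dimonte~\cite{cd} gave an explicit sufficient condition. The closest result on the transition itself is that of Rougerie~\cite{rougerie} for a flat trap with a hard boundary, where the number of vortices grows linearly with the distance from threshold. His proof needs cores much smaller than the width of the annulus. In the quartic trap the two lengths are comparable, and to our knowledge the order of the transition has remained open.

Here we address this question in the limit of a long annulus. The key observation is that a long annulus need not be in the same state all the way around. The boundary is then fixed by a comparison at equal chemical potential, whereas the ground state must have the prescribed number of atoms. Together these two facts bound the vortex content of the ground state by the slope of the phase boundary. The boundary is a monotone curve, so its slope is finite almost everywhere. The underlying ideas, the Maxwell construction and the Clausius-Clapeyron relation, are classical~\cite{ruelle}. They allow us to avoid any description of the vortex cores.

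In Sec.~II we rewrite the energy in coordinates adapted to the annulus and define the limiting phase boundary. Sec.~III relates the annulus to a straight channel, and Sec.~IV bounds the vortex content of the ground state. The results are stated in full and compared with the variational ones in Sec.~V, and Sec.~VI lists what remains open. Two appendices contain the estimates that involve the radial profile.

\section{Energy}

We adopt the two-dimensional model and oscillator units of Ref.~\cite{fu}. The Gross-Pitaevskii (GP) energy per particle in the rotating frame is
\begin{equation}
E[\Psi]=\int d^2r\left\{\tfrac12|\nabla\Psi|^2+\tfrac12(r^2+\lambda r^4)|\Psi|^2+\tfrac12 g|\Psi|^4-\Omega\Psi^*L_z\Psi\right\},
\qquad \int d^2r\,|\Psi|^2=1,
\end{equation}
with $g,\lambda>0$, $\Omega>1$ and $L_z=-i\partial_\phi$. A ground state is any minimizer, and a giant vortex is a function of the form $\Phi(r)e^{im\phi}$. We introduce
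\begin{equation}
R^2=\frac{\Omega^2-1}{2\lambda},\qquad \omega^2=6\Omega^2-2,\qquad
b=\frac{2\Omega}{\omega},\qquad \ell=R\sqrt\omega,\qquad \kappa=\frac{g}{\pi\ell}.
\label{par}
\end{equation}
Here $R$ is the radius of the annulus, $\omega$ is its radial frequency, and $\ell$ is the radius in units of the radial oscillator length. As $\Omega$ runs from $1$ to $\infty$, $b^2$ decreases smoothly from $1$ to $2/3$.

Let $x=\ell\phi$, $y=(\omega r^2-\ell^2)/2\ell$ and $\Psi=(\omega/2g)^{1/2}e^{i\Omega R^2\phi}\psi(x,y)$. Angular brackets denote the integral over $y$ of the average over $x$. Direct substitution gives $E=-\lambda R^4/2+(\omega/2\kappa)\cE_\ell$, where
\begin{equation}
\cE_\ell[\psi]=\big\la \cK+(1-b^2)y^2|\psi|^2+\tfrac12|\psi|^4\big\ra,\qquad
\cK=h|\psi_y|^2+h^{-1}|(\partial_x-iby)\psi|^2,\qquad \la|\psi|^2\ra=\kappa,
\label{ring}
\end{equation}
and $h=1+2y/\ell>0$. The function $\psi$ is periodic in $x$ up to a fixed phase, with period $2\pi\ell$. Equation~(\ref{ring}) is exact.

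We study $\ell\to\infty$ with $(b,\kappa)$ in a compact subset of $[0,1)\times(0,\infty)$. Constants $C$ are uniform on such sets. This limit includes $\lambda\to0$ at fixed $\Omega$, as well as $\Omega\to\infty$ at fixed $\lambda$, with $g\propto\ell$ in both cases.

Three quantities will characterize the transition. The first is $\Delta=\cE_{GV}-\cE_0\ge0$, where $\cE_{GV}$ is the lowest value of $\cE_\ell$ among giant vortices and $\cE_0$ is the ground state value. The second is the variance $\Var L_z$ in the ground state, which is zero for a giant vortex. The third is the vortex number $N_v$. To define it we fix any $y_0>0$ and take the largest number of zeros of $\psi$ in the band $|y|\le y_0$ whose mutual distances are at least one. An array with fixed spacing inside the band has $N_v\propto\ell$.

Setting $h=1$ and letting $y$ range over the real line turns Eq.~(\ref{ring}) into the energy of a straight channel,
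\begin{equation}
\cE_b[\psi]=K+T+V+\tfrac12Q-bJ,
\end{equation}
where
\begin{equation}
K=\la|\psi_x|^2\ra,\quad T=\la|\psi_y|^2\ra,\quad V=\la y^2|\psi|^2\ra,\quad Q=\la|\psi|^4\ra,\quad J=2\la y\,{\rm Im}\,\psi^*\psi_x\ra .
\end{equation}
We also write $n=\la|\psi|^2\ra$. A channel state is any function with finite $K$, $T$ and $V$ that is periodic in $x$ up to a phase. The period, the phase and $n$ are arbitrary. Smooth states that vanish at large $|y|$ are dense. Since $|J|\le K+V$, a bound on $\cE_b$ bounds all of these averages.

Let $e(\kappa)$ be the minimum of $\cE_b$ over functions of $y$ alone with $n=\kappa$. It does not depend on $b$. As usual~\cite{lsy,cd}, the positive minimizer $f$ is unique, even and decreasing in $|y|$. With $\rho=f^2$ it satisfies
\begin{equation}
-f''+y^2f+f^3=\mu f,\qquad \mu\kappa=T_f+V_f+Q_f,\qquad V_f=T_f+\tfrac14Q_f ,
\label{oneD}
\end{equation}
where the last relation comes from a dilation of $y$. The excess grand potential of a channel state is
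\begin{equation}
G_{b,\kappa}[\psi]=\cE_b[\psi]-e(\kappa)-\mu(\kappa)(n-\kappa).
\label{G}
\end{equation}
Putting $\psi=fu$ and using Eq.~(\ref{oneD}) gives the standard splitting~\cite{lm,cpry}
\begin{equation}
G_{b,\kappa}=D-bJ,\qquad D=\big\la\rho|\nabla u|^2+\tfrac12(|\psi|^2-\rho)^2\big\ra\ge0 .
\label{split}
\end{equation}

We shall repeatedly use the bounds
\begin{equation}
0\le e(\kappa)-e(\kappa_1)-\mu(\kappa_1)(\kappa-\kappa_1)\le\tfrac15(\kappa-\kappa_1)^2 .
\label{convex}
\end{equation}
The first is Eq.~(\ref{split}) at $\kappa_1$, applied to the profile at $\kappa$. For the second, note that $T+V\ge n$, with equality for the oscillator ground state. Comparison with that state gives $Q_f/\kappa^2\le(2\pi)^{-1/2}<2/5$. Now multiply the profile at $\kappa_1$ by $(\kappa/\kappa_1)^{1/2}$. The resulting trial function has $D=Q_f(\kappa-\kappa_1)^2/2\kappa_1^2$, which proves the claim. Equation~(\ref{convex}) also shows that $0\le\mu(\kappa)-\mu(\kappa_1)\le\frac25(\kappa-\kappa_1)$ for $\kappa>\kappa_1$.

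We call $(b,\kappa)$ a {\it GV point} if $G_{b,\kappa}\ge0$ for every channel state. The set of GV points is closed. By Eq.~(\ref{split}), a GV point remains one when $b$ is lowered. The phase boundary is defined by the first loss of this property,
\begin{equation}
\kappa_c(b)=\sup\{\kappa:\ (b,\kappa_1)\ \hbox{is a GV point for all}\ 0<\kappa_1\le\kappa\}.
\label{kc}
\end{equation}
Thus $\kappa_c$ is a nonincreasing function of $b$, and $(b,\kappa_c(b))$ is itself a GV point. Appendices A and B show that $0<\kappa_c(b)<7$ for $2/3\le b^2<1$.

\section{The Channel Approximation}

We first show that passing between the annulus and the channel costs an energy of order $1/\ell$. Suppose that $\psi$ has $n=\kappa$, bounded energy and
\begin{equation}
\big\la(1+y^2)(\cK+y^2|\psi|^2)\big\ra\le C .
\label{moment}
\end{equation}
Multiply it by a smooth cutoff that equals one for $|y|\le\ell/8$, vanishes for $|y|\ge\ell/4$ and has slope $O(1/\ell)$. The loss in $n$ is $O(\ell^{-4})$. Let $\tilde\psi$ be the result, normalized again to $n=\kappa$. On its support $|h^{\pm1}-1|\le4|y|/\ell$, and therefore
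\begin{equation}
\cE_b[\tilde\psi]\le\cE_\ell[\psi]+C/\ell .
\label{transfer}
\end{equation}
The same argument works with the two geometries exchanged, provided the channel state has the period and phase of the annulus.

In particular we may transfer $f(y)e^{ikx}$ to the annulus, with an allowed wave number $|k|\le1/2\ell$. This gives $\cE_0\le\cE_{GV}\le e(\kappa)+C/\ell$.

Now let $\psi$ be a ground state, or the best giant vortex for a value of $m$ whose energy is at most $C$. It is a rapidly decaying solution of the GP equation
\begin{equation}
-(h\psi_y)_y-h^{-1}(\partial_x-iby)^2\psi+\big[(1-b^2)y^2+|\psi|^2\big]\psi=\mu_\ell\psi ,
\label{GP}
\end{equation}
with $\mu_\ell\kappa\le2\cE_\ell[\psi]\le C$. Multiplying by $(1+y^2)\psi^*$ and integrating, we find
\begin{align}
\big\la(1+y^2)[\cK+(1-b^2)y^2|\psi|^2+|\psi|^4]\big\ra
&=\mu_\ell\la(1+y^2)|\psi|^2\ra-2\la yh\,{\rm Re}\,\psi^*\psi_y\ra\nonumber\\
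&\le C+\tfrac12\la y^2\cK\ra+2\la h|\psi|^2\ra .
\end{align}
The last average is bounded, so Eq.~(\ref{moment}) holds.

For a giant vortex $\tilde\psi$ contains a single wave number $k$. Since $k^2-2bky+y^2\ge(y-bk)^2$, its channel energy is at least $e(\kappa)$. Hence $\cE_{GV}=e(\kappa)+O(1/\ell)$. For a ground state we obtain
\begin{equation}
n[\tilde\psi]=\kappa,\qquad \cE_b[\tilde\psi]\le\cE_0+C/\ell\le e(\kappa)+C/\ell .
\label{gs}
\end{equation}

Take $\kappa_1=\min(\kappa,\kappa_c(b))$. Then $G_{b,\kappa_1}[\tilde\psi]\ge0$, and Eq.~(\ref{convex}) turns this into $\cE_b[\tilde\psi]\ge e(\kappa)-\frac15(\kappa-\kappa_1)^2$. With $z_+=\max(z,0)$ we have shown that
\begin{equation}
0\le\Delta\le\tfrac15\big(\kappa-\kappa_c(b)\big)_+^2+C/\ell .
\label{nokink}
\end{equation}

It remains to check that Eq.~(\ref{kc}) really marks the end of the giant vortex phase. Suppose that $(b,\kappa)$ is not a GV point. Then some smooth state $\psi_*$, vanishing at large $|y|$, has $G_{b,\kappa}[\psi_*]=-\gamma<0$. Its density $n$ need not equal $\kappa$.

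Put $\psi_*$ on an arc that covers a fraction $\alpha$ of the annulus, and put $f$ on the remainder. Bring the function to zero at the two junctions over a unit length in $x$, so that it is compatible with any periodicity phase. Each average in Sec.~II is then the weighted mean of its values for $\psi_*$ and $f$, up to $O(1/\ell)$. In particular $G=-\alpha\gamma+O(1/\ell)$.

To restore the particle number we multiply this function by $t$, with $t^2=\kappa/n=1+O(\alpha)+O(1/\ell)$. The change in $G$ is
\begin{equation}
(t^2-1)\big(\cE_b+\tfrac12Q-\mu n\big)+\tfrac12(t^2-1)^2Q .
\end{equation}
The factor $\cE_b+\frac12Q-\mu n$ vanishes for $f$ by Eq.~(\ref{oneD}), so it is also $O(\alpha)+O(1/\ell)$. The normalized state therefore has energy $e(\kappa)-\alpha\gamma+O(\alpha^2)+O(1/\ell)$, and it satisfies Eq.~(\ref{moment}). Fixing a small $\alpha$ and transferring the state to the annulus, we conclude that
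\begin{equation}
\liminf_{\ell\to\infty}\Delta>0\qquad\hbox{whenever $(b,\kappa)$ is not a GV point.}
\label{loss}
\end{equation}
Trial states of this kind are absent from Refs.~\cite{fu,kim}, where the array always extends around the whole annulus.

\section{Vortex Number}

Throughout this section $\psi$ is a ground state, and $D$, $J$, $K$ and the other averages refer to $\tilde\psi$. We first show that $D$ controls both $\Var L_z$ and $N_v$.

The variance is at most the mean of $(L_z-\Omega R^2)^2$, which equals $\ell^2\la|\psi_x|^2\ra/\kappa$. In the region $|y|>\ell/8$ we have
\begin{equation}
|\psi_x|^2\le2h\cK+2y^2|\psi|^2\le C\ell^{-2}y^2(\cK+y^2|\psi|^2).
\end{equation}
By Eq.~(\ref{moment}) this region contributes $O(\ell^{-2})$. Since $K=\la\rho|u_x|^2\ra\le D$,
\begin{equation}
\ell^{-2}\,\Var L_z\le K/\kappa+C\ell^{-2}\le D/\kappa+C\ell^{-2}.
\label{var}
\end{equation}

The maximum principle, applied to the GP equation in Cartesian coordinates, gives $|\psi|^2\le\mu_\ell\le C$. The coefficients of Eq.~(\ref{GP}) are smooth and uniformly bounded in any fixed band. Interior elliptic estimates therefore give $|\nabla\psi|\le C$ for $|y|\le y_0+1$. It follows that each zero with $|y|\le y_0$ is the center of a disk of fixed radius $r_0<1/2$ on which $|\tilde\psi|^2\le\rho/2$. The disks around the zeros counted by $N_v$ are disjoint, and each contributes at least a fixed amount to $2\pi\ell D$. Hence
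\begin{equation}
N_v\le C\ell D ,
\label{count}
\end{equation}
where $C$ now depends on $y_0$.

We next estimate $D$. Let $(b_1,\kappa_1)$ be any GV point with $b_1>b$. The state $\tilde\psi$ is admissible in $G_{b_1,\kappa_1}$, and $\cE_{b_1}=\cE_b-(b_1-b)J$. Equations~(\ref{gs}) and (\ref{convex}) then give
\begin{align}
0\le G_{b_1,\kappa_1}[\tilde\psi]&=\cE_b[\tilde\psi]-(b_1-b)J-e(\kappa_1)-\mu(\kappa_1)(\kappa-\kappa_1)\nonumber\\
&\le C/\ell+\tfrac15(\kappa-\kappa_1)^2-(b_1-b)J .
\end{align}
No term linear in $\kappa-\kappa_1$ survives, because $\tilde\psi$ has exactly the density $\kappa$. Moreover $D=G_{b,\kappa}+bJ\le C/\ell+bJ$, and so
\begin{equation}
D\le\frac{C/\ell+\frac15(\kappa-\kappa_1)^2}{b_1-b}.
\label{key}
\end{equation}
This is the central inequality of the paper.

By Lebesgue's theorem, a monotone function has a finite derivative almost everywhere~\cite{saks}. Let $b_0$ be such a point for $\kappa_c$, and write $\kappa_0=\kappa_c(b_0)$. There is then a constant $S$ for which $\kappa_c(b_0+s)\ge\kappa_0-Ss$ for all small $s>0$. For $(b,\kappa)$ close to $(b_0,\kappa_0)$ and $\ell$ large, choose
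\begin{equation}
s=2|b-b_0|+(\kappa-\kappa_0)_++\ell^{-1/2},\qquad b_1=b_0+s,\qquad \kappa_1=\min\big(\kappa,\kappa_c(b_1)\big).
\end{equation}
Then $(b_1,\kappa_1)$ is a GV point, $b_1-b\ge s/2$, $0\le\kappa-\kappa_1\le(1+S)s$ and $1/\ell\le s^2$. Equation~(\ref{key}) becomes
\begin{equation}
D\le Cs .
\label{linear}
\end{equation}

A weaker but explicit estimate needs no assumption on the slope. Consider a sequence with $\ell\to\infty$, $b\to b_0<1$ and $\kappa-\kappa_c(b)\to0$. Along a subsequence all the averages converge, and $(b,\kappa)$ tends to a GV point $(b_0,\kappa_0)$ with $0<\kappa_0\le7$. We drop the subscript zero and use the same letters for the limits.

By Eq.~(\ref{gs}), $G_{b,\kappa}[\tilde\psi]\to0$. The limit of $G_{b,\kappa}[a\tilde\psi(s_1x,s_2y)]$ is therefore a smooth nonnegative function of $(a,s_1,s_2)$ that vanishes at $(1,1,1)$. Its value and gradient at that point yield
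\begin{equation}
bJ=2K,\qquad Q=Q_f,\qquad T+(V-K)=\mu\kappa-Q,\qquad (V-K)-T=\tfrac14Q .
\end{equation}
Comparison with Eq.~(\ref{oneD}) shows that $T=T_f$ and $V-K=V_f$.

Each Fourier component $\varphi(y)e^{ikx}$ obeys the oscillator inequality
\begin{equation}
\int dy\,\big[|\varphi'|^2+w^{-2}(y-k/b)^2|\varphi|^2\big]\ge w^{-1}\int dy\,|\varphi|^2 ,\qquad w>0.
\end{equation}
Summing over $k$ and optimizing $w$ gives $4T(V-J/b+K/b^2)\ge\kappa^2$. With the relations just found, this reads
\begin{equation}
\frac K\kappa\le\frac{b^2}{1-b^2}\left(\frac{V_f}{\kappa}-\frac{\kappa}{4T_f}\right)<0.13\,\frac{b^2}{1-b^2}.
\label{allb}
\end{equation}
The numerical bound holds for $\kappa\le7$ and is derived in Appendix B.

\section{Results}

We now collect what has been proved, together with one fact about the GV points that is established in Appendix A.

\medskip
\noindent{\bf (A) Every rotation rate.} {\it For $2/3\le b^2<1$ the boundary satisfies $0<\kappa_c(b)<7$, and
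\begin{equation}
0\le\Delta\le\tfrac15\big(\kappa-\kappa_c(b)\big)_+^2+C/\ell .
\end{equation}
There are values $\kappa>\kappa_c(b)$, arbitrarily close to $\kappa_c(b)$, at which $\liminf_{\ell\to\infty}\Delta>0$.}

\medskip
\noindent{\bf (B) Almost every rotation rate.} {\it For almost every $\Omega_0>1$ the following holds, with $b_0=b(\Omega_0)$ and $\kappa_0=\kappa_c(b_0)$. There are constants $\delta>0$ and $C=C(y_0)$ such that, for $|b-b_0|\le\delta$, $|\kappa-\kappa_0|\le\delta$ and large $\ell$, every ground state obeys
\begin{equation}
\frac{N_v}{\ell}+\frac{\Var L_z}{\ell^2}\le C\left[\,|b-b_0|+(\kappa-\kappa_0)_++\ell^{-1/2}\right].
\label{main}
\end{equation}
Moreover, $\liminf_{\ell\to\infty}\Delta>0$ for $b\ge b_0$ and every $\kappa$ in the interval $(\kappa_0,\kappa_0+\delta)$.}

\medskip
\noindent{\bf (C) Every rotation rate, including $\Omega\to\infty$.} {\it If $\ell\to\infty$, $b\to b_0<1$ and $\kappa-\kappa_c(b)\to0$, then every sequence of ground states obeys}
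\begin{equation}
\limsup\frac{\Var L_z}{\ell^2}\le0.13\,\frac{b_0^2}{1-b_0^2}.
\end{equation}

Statement (A) consists of Eqs.~(\ref{nokink}) and (\ref{loss}) and the bounds in the appendices. Equation~(\ref{main}) follows from Eqs.~(\ref{var}), (\ref{count}) and (\ref{linear}). The last part of (B) follows from Eq.~(\ref{loss}), Appendix A and the monotonicity in $b$. Statement (C) follows from Eqs.~(\ref{var}) and (\ref{allb}).

If the ground state changed through a crossing of two branches with different slopes in $g$, then $\Delta$ would grow linearly with $\kappa-\kappa_c$. Statement (A) rules this out at every rotation rate.

Statement (B) goes further and shows that the transition is continuous. On the boundary $N_v\le C\sqrt\ell$, whereas the array of Ref.~\cite{fu} has a number of vortices proportional to $\ell$. For $b=b_0$ and $\kappa$ just above $\kappa_0$, a complete regular ring inside the band can be a ground state only if its spacing exceeds a constant times $[\kappa-\kappa_0+\ell^{-1/2}]^{-1}$. In the same interval the giant vortex is not the ground state either. The giant vortex and an array of any given spacing are thus separated by an intermediate phase whose width stays positive as $\ell\to\infty$.

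The size of the bound in (C) can be judged from the example $g=1000$, $\lambda=1/2$ of Ref.~\cite{fu}. At $\Omega=7$, close to their boundary, $\ell^2\simeq820$ and their array contains $N_r\simeq46$ to $58$ vortices, depending on the approximation. If the atoms are shared equally between the inner and outer circulations, $\Var L_z\simeq N_r^2/4$. The ratio $\Var L_z/\ell^2$ is then between $0.6$ and $1.0$, while the right side of (C) is $0.27$.

We finally consider the position of the boundary. Lowering $\Omega$ at fixed $g$ and $\lambda$ raises both $\kappa$ and $b$. A single value $\Omega_c$ therefore separates $\kappa\le\kappa_c(b)$ from $\kappa>\kappa_c(b)$. Equation~(\ref{par}) gives $\ell<6^{1/4}\Omega^{3/2}/\sqrt{2\lambda}$, and with $\kappa_c<7$ we obtain
\begin{equation}
\Omega_c\ge\left(\frac{\sqrt2}{7\pi\,6^{1/4}}\right)^{2/3}(g^2\lambda)^{1/3}>0.119\,(g^2\lambda)^{1/3}.
\label{Oc}
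\end{equation}
For $g=1000$ and $\lambda=1/2$ this is $\Omega_c>9.4$. Kim and Fetter~\cite{kim} found $6.7$. Fu and Zaremba~\cite{fu} found $7.1$, which rose by a few percent on full minimization. The numerical GP solutions of Ref.~\cite{fjs} still contain a ring at $\Omega=7$, in agreement with Eq.~(\ref{Oc}). We stress that Eq.~(\ref{Oc}) concerns the limiting boundary. We have not evaluated the finite-size correction for this example, where $\ell\simeq45$.

\section{Conclusions}

We have determined the order of the giant vortex transition in a long annulus for almost every rotation rate. The vortex density goes to zero continuously, and the regular annular array does not border on the giant vortex phase. For every rotation rate the energy has no kink as a function of the coupling, and any jump in the angular momentum variance obeys an explicit bound. The limiting boundary lies at a substantially higher angular velocity than the variational crossing.

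Several questions remain open. We have not shown that the exceptional set in (B) is empty. Equation~(\ref{main}) can fail only where $\kappa_c(b)$ has an unbounded slope to the right, but we cannot exclude this at a prescribed value of $b$. In particular, only (A) and (C) are established at the limiting value $b^2=2/3$. The constant in Eq.~(\ref{main}) is not explicit, so a small ring may well show a sizable jump. Nor have we excluded a return of the giant vortex beyond the interval in (B).

The structure of the intermediate phase is also undetermined. Our bounds allow a dilute ring, a weak corrugation of the edges like that of Ref.~\cite{sinha}, or an arc of closely spaced vortices coexisting with a vortex-free arc. The trial row of Appendix B is denser than the giant vortex at the same chemical potential. This suggests the last possibility but does not prove it. A numerical search for such arcs should avoid imposing a discrete rotational symmetry.

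\appendix
\section{}

We prove here that $\kappa_c>0$, and that for almost every $b$ an entire interval above $\kappa_c(b)$ is free of GV points.

Let $v=-f'/f$, which is nonnegative for $y\ge0$ and satisfies $v'=v^2+\mu-y^2-\rho$. Since $v$ neither becomes negative nor blows up, this equation implies $v\ge(y^2-\mu)^{1/2}$ for $y>\sqrt\mu$, and $v/y\to1$ as $y\to\infty$. Define the even function $F(y)=\int_y^\infty2t\rho(t)\,dt$. Integration by parts gives
\begin{equation}
J=2\la F\,{\rm Im}\,u_y^*u_x\ra ,\qquad 2|{\rm Im}\,u_y^*u_x|\le|\nabla u|^2 .
\label{JF}
\end{equation}
Hence $(b,\kappa)$ is a GV point whenever $bZ\le1$ everywhere, where $Z=F/\rho$. This is the cost function criterion of Refs.~\cite{cpry,cd}.

The first integral of Eq.~(\ref{oneD}) is $F=f'^2+(\mu-y^2)\rho-\rho^2/2$, which means that $Z=v'+\rho/2$. Also $Z'=2vZ-2y$, and $Z\to1$ at infinity. At a maximum with $Z>1$ we have $Z''=2v'Z-2\le0$, so that $Z\le1/Z+\rho/2$. Thus $\sup Z\le1+\frac12\sup\rho$. Since $\sup\rho\le(\kappa T_f)^{1/2}\to0$ as $\kappa\to0$, it follows that $\kappa_c(b)>0$ for every $b<1$.

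Now fix $\bar b<1$ and a compact interval $I\subset(0,\infty)$. We claim that there is a constant $A$ with the following property. If $(b,\kappa)$ is a GV point with $b\le\bar b$ and $\kappa\in I$, then so is $(b/(1+A\epsilon),\kappa+\epsilon)$ for all sufficiently small $\epsilon>0$, uniformly in $b$ and $\kappa$.

Let the subscript 1 refer to $\kappa+\epsilon$. We have $0\le\mu_1-\mu\le2\epsilon/5$, and $f_1\ge f$ by the comparison principle. Write $U=f_1/f$ and $p=U^2-1\ge0$. Equations~(\ref{split}) and (\ref{convex}) give
\begin{equation}
\int dy\,\big[\rho U'^2+\tfrac12\rho^2p^2\big]\le\epsilon^2/5 .
\end{equation}
By the Sobolev inequality, $p\le C\epsilon$ on any fixed bounded interval.

Choose $y_1$ such that $v\ge(1+\bar b)y/2\ge1$ for $y\ge y_1$ and all $\kappa\in I$. The equations for the two profiles give $(\rho U')'\ge-(\mu_1-\mu)ff_1$. For $y\ge y_1$ it follows that
\begin{equation}
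\rho U'\le\tfrac25\epsilon\int_y^\infty ff_1\,dt\le\tfrac25\epsilon\,\rho U ,
\end{equation}
and hence $p'\le\epsilon(1+p)$. For $A\ge1$ and $\epsilon\le(1-\bar b)y_1$ we then have
\begin{equation}
-[\rho(p+A\epsilon)]'=\rho\,[2v(p+A\epsilon)-p']\ge2by\rho p,\qquad y\ge y_1 .
\end{equation}
Integration from $y$ to infinity yields
\begin{equation}
0\le b(F_1-F)\le\rho_1-\rho+A\epsilon\rho .
\label{Fbound}
\end{equation}
For $|y|\le y_1$ the difference $F_1-F$ is $O(\epsilon)$ and $\rho$ is bounded below. After enlarging $A$, Eq.~(\ref{Fbound}) therefore holds for all $y$.

Now use the same function $u$ at both values of the density. Equations~(\ref{JF}) and (\ref{Fbound}), together with $\rho_1\ge\rho$, give $b(J_1-J)\le D_1-D+A\epsilon D_1$. Since $bJ\le D$, we obtain $bJ_1\le(1+A\epsilon)D_1$, which proves the claim.

Let $\beta(\kappa)$ be the largest $b\le\bar b$ for which $(b,\kappa)$ is a GV point. The claim shows that $\beta(\kappa)+A\kappa$ is nondecreasing on $I$. The graph of $\beta$, completed by vertical segments at its jumps, is thus a rectifiable curve. By Banach's indicatrix theorem~\cite{saks}, it meets almost every horizontal line in only finitely many points.

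Take such a level $b<\bar b$, with $\kappa_c(b)$ in the interior of $I$. Then $\beta-b$ has a fixed sign on some interval $(\kappa_c,\kappa_c+\delta)$. The sign is negative, because by Eq.~(\ref{kc}) points that are not GV points accumulate at $\kappa_c$ from above. Countably many choices of $\bar b$ and $I$ cover all cases.

\section{}

Here we derive the two numerical bounds used in the text. Both rely on the inequality
\begin{equation}
Q_f\ge c_{TF}\,\kappa^{5/2}V_f^{-1/2},\qquad c_{TF}=\frac{3}{5\sqrt5}=0.26832\ldots .
\label{TF}
\end{equation}
It holds because, at fixed $\int\rho$ and $\int y^2\rho$, the convex functional $\int\rho^2$ is minimized by an inverted parabola.

To prove $\kappa_c<7$ it suffices to take $b^2=2/3$. The function $\mu(\kappa)$ is continuous and tends to one as $\kappa\to0$. It is also unbounded, since Eqs.~(\ref{oneD}) and (\ref{TF}) give $\mu^3\ge c_{TF}^2\kappa^2$. We may therefore choose $\kappa$ such that $\mu=3.2$. We show that this $\kappa$ is less than 7 and that $(b,\kappa)$ is not a GV point.

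For any locally Lipschitz function $\nu(y)$ of at most linear growth, set $W=\mu-y^2+\nu^2-\nu'$. The inequality $\int(f'+\nu f)^2\ge0$ and Eq.~(\ref{oneD}) give $Q_f\le\int W\rho$, and so $Q_f\le\int W^2$. We take
\begin{equation}
\nu=0.425\,y+0.075\,y^3\quad(|y|\le2),\qquad \nu=y-1.1/y\quad(|y|\ge2),
\end{equation}
which is continuous. In the outer region $W=0.11/y^2$. In the inner region, with $z=y/2$,
\begin{equation}
W=2.775-4.1775\,z^2+1.02\,z^4+0.36\,z^6 .
\end{equation}
Integrating term by term, we find
\begin{equation}
Q_f\le4(3.52086\ldots)+0.00100\ldots<14.09 .
\label{Qup}
\end{equation}

By Eq.~(\ref{oneD}), $V_f=1.6\kappa-3Q_f/8$. Equation~(\ref{TF}) then requires $Q_f^2(1.6\kappa-3Q_f/8)\ge0.072\kappa^5$. For $\kappa\ge7$ the left side increases with $Q_f$ in the range allowed by Eq.~(\ref{Qup}), so it is less than $198.6(1.6\kappa-5.28)$. At $\kappa=7$ this is below 1176, while the right side exceeds 1210 and grows faster with $\kappa$. Hence $\kappa<7$.

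As a competitor we use a single row of vortices. It is the two-component state of Ref.~\cite{sinha} with an adjusted width and a third harmonic added:
\begin{equation}
\psi_*=a\big[\varphi(y-1)H(x)+\varphi(y+1)H^*(x)\big],\qquad H=e^{ikx}+\tau e^{3ikx},\qquad \varphi^2=\frac{e^{-y^2/w}}{\sqrt{\pi w}} .
\end{equation}
We choose $w=10/9$, $\tau=-1/12$ and $k=49b/51$. The averages over $x$ are $\overline{|H|^4}=1+4\tau^2+\tau^4$, $\overline{|H|^2H^2}=\tau$ and $\overline{H^4}=0$. The Gaussian integrals then give
\begin{align}
\frac{K+T+V-bJ}{n}&=\frac1{2w}+\frac w2+1-\frac{b^2(1+3\tau^2)^2}{(1+\tau^2)(1+9\tau^2)}<1.357,\\
\frac{Q}{n^2}&=\frac{(\frac12+e^{-9/5})(1+4\tau^2+\tau^4)+2\tau e^{-27/20}}{\sqrt{2\pi w}\,(1+\tau^2)^2}<0.2392 .
\end{align}
Since $\mu\kappa-e=Q_f/2$, minimization over the amplitude $a$ yields
\begin{equation}
2G_{b,\kappa}[\psi_*]<14.09-\frac{(3.2-1.357)^2}{0.2392}<14.09-14.19<0 .
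\end{equation}
The minimum occurs at $n\simeq7.7$. This completes the proof that $\kappa_c<7$.

It remains to justify the last step of Eq.~(\ref{allb}). For any $\kappa\le7$ write $\sigma^2=V_f/\kappa$, $q=4T_fV_f/\kappa^2$ and $Q_f=c\kappa^2/\sigma$, so that $c\ge c_{TF}$. A Gaussian of the same variance has $q=1$ and $c=c_G=1/(2\sqrt\pi)=0.28209\ldots$. Its energy cannot be lower than that of $f$, and therefore
\begin{equation}
q-1\le2\kappa\sigma(c_G-c).
\end{equation}
The last relation in Eq.~(\ref{oneD}) reads $4\sigma^4=q+c\kappa\sigma$. It follows that $4\sigma^4\le1+7(2c_G-c_{TF})\sigma<1+2.072\,\sigma$, which requires $\sigma<0.925$. Then $q-1<0.1784$, and
\begin{equation}
\frac{V_f}{\kappa}-\frac{\kappa}{4T_f}=\sigma^2\left(1-\frac1q\right)<0.13 .
\end{equation}

\end{document}
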